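# Counter-Free Determinization of Büchi Automata with a Single Exponential Blow-Up

Claude

*Autonomous unpublished manuscript*

**Abstract.** An ω-regular language is definable in linear temporal logic (LTL) exactly when a counter-free deterministic automaton accepts it. The usual determinization constructions for nondeterministic Büchi automata (NBAs) do not produce such an automaton, since they create counters of their own, and the classical existence proofs cost at least two exponentials. We show that one exponential suffices. We first give a construction that turns every NBA with $n$ states into a deterministic parity automaton with $2^{O(n^6)}$ states, which is counter-free whenever the language is LTL-definable. We then give a second construction for NBAs that are themselves aperiodic. It needs $2^{O(n^2\log n)}$ states, and $2^{O(n\log n)}$ states if every strongly connected component is deterministic or inherently weak. The last bound is optimal: some aperiodic weak NBAs with $n+1$ states need $n!$ states in every counter-free deterministic Muller automaton, although $3^{n+1}$ states suffice when counters are allowed.

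## 1 Introduction

Nondeterministic Büchi automata (NBAs) and linear temporal logic (LTL) are the two standard formalisms for properties of infinite executions. Automata are more expressive because they can count modulo a constant. An ω-regular language is LTL-definable if and only if it is accepted by a deterministic automaton that is *counter-free*, meaning that no word permutes a set of its states nontrivially [23, 7]. Such automata are the input required by the translations from automata to temporal logic in [13, 4]. To apply these translations to an NBA, one must first determinize it in such a way that no counter remains.

On finite words this requirement costs nothing. The minimal deterministic automaton of an LTL-definable language is counter-free [15], so $2^n$ states suffice for an input with $n$ states. On infinite words the situation is different. Safra's construction [20] and its refinements [19, 21] use $2^{O(n\log n)}$ states, but they create counters already on aperiodic inputs with two states, and minimization need not remove counters. Thomas [23] proved in 1981 that a counter-free deterministic automaton exists for every first-order definable, that is, LTL-definable language. The proofs of this theorem that we know start from a first-order formula or from a monoid, which may have $2^{\Theta(n^2)}$ elements. When carried out with the usual subset constructions, they add at least one more exponential. As far as we know, it has remained open whether a single exponential suffices, even for counter-free inputs.

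In this paper we answer the question positively. The counters in the usual constructions come from *restarts*: a component waits for some event, signals it, and starts afresh. If the wait takes two periods of a periodic word, then the component counts modulo two. We give two ways to avoid this. The first cuts the input into longer and longer blocks, placing each cut by comparing neighbouring blocks. The second records for each state when it last saw an accepting transition, and never resets this record.

**Contributions.** First, we determinize every NBA into a parity automaton with $2^{O(n^6)}$ states that is counter-free whenever the language is LTL-definable (cf. Theorem 1). The NBA itself may contain arbitrary counters. Second, for aperiodic NBAs we lower the bound to $2^{O(n^2\log n)}$ (cf. Theorem 2). Both bounds improve when the strongly connected components are small. Third, we show that avoiding counters costs $n!$ states for weak NBAs with $n+1$ states, and costs an exponential even for inputs that are already deterministic (cf. Theorem 3). Finally, we obtain the tight bound $2^{\Theta(n\log n)}$ for aperiodic weak and elevator automata (cf. Corollary 1). For general NBAs we do not determine the optimal polynomial in the exponent.

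The main text gives the constructions and the proof ideas. Full proofs are in Appendix A.

## 2 Preliminaries

Fix a finite alphabet $\Sigma$. For $w\in\Sigma^\omega$, we write $w[t]$ for the letter at position $t\ge0$ and $w[s,t)$ for $w[s]\cdots w[t-1]$.

**Definition 1.** An *NBA* is a tuple $\mathcal A=(Q,\iota,\delta,F)$ with a finite set of states $Q$, an initial state $\iota$, transitions $\delta\subseteq Q\times\Sigma\times Q$, and accepting transitions $F\subseteq\delta$. A run is *accepting* if it takes transitions of $F$ infinitely often. We write $\mathsf L(q)$ for the set of words with an accepting run from $q$, and $\mathsf L(\mathcal A)=\mathsf L(\iota)$.

For a set of transitions $\gamma$, we denote by $\gamma(X,v)$ the set of states reached from $X\subseteq Q$ by $\gamma$-paths over $v$.

Strongly connected components (SCCs) are maximal, and may be single states without a cycle. A transition is *internal* if both of its ends lie in the same SCC. We write $\delta^\circ$ for the set of internal transitions and put $F^\circ=F\cap\delta^\circ$. Every run eventually takes only internal transitions. An SCC is *deterministic* if each of its states has at most one internal transition per letter. It is *inherently weak* if all of its cycles contain an accepting transition or none does. An NBA with only these two kinds of SCCs is an *elevator automaton* [10]. An NBA is *weak* if in each SCC all internal transitions are accepting or none is.

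A *deterministic Muller automaton* (DMA) has exactly one successor $q\cdot a$ for each state $q$ and letter $a$, and its acceptance depends only on the set of transitions taken infinitely often. This covers Rabin, Streett and Emerson-Lei acceptance, on states or on transitions. A *deterministic parity automaton* (DPA) colors its transitions with natural numbers, and accepts if the least color seen infinitely often is even. We call the states of the DPAs that we construct *macrostates*, and we keep only the reachable ones.

**Definition 2.** An automaton is *counter-free* if, whenever some power $v^j$ with $j\ge 1$ labels a cycle at a state $q$, the word $v$ also labels a cycle at $q$. It is *aperiodic* if there is a $k\ge1$ with $\delta(\{q\},v^k)=\delta(\{q\},v^{k+1})$ for all $q$ and $v$.

Counter-free automata are aperiodic, and the two notions agree on deterministic automata [7]. The only property of LTL that we need is the following classical one.

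**Proposition 1 ([18, 7]).** If $L\subseteq\Sigma^\omega$ is LTL-definable, then there is a $k\ge2$ such that for all $x,y\in\Sigma^*$ and $v,z\in\Sigma^+$,
$$xv^kyz^\omega\in L\iff xv^{k+1}yz^\omega\in L,\qquad x(v^ky)^\omega\in L\iff x(v^{k+1}y)^\omega\in L .$$

We call a sequence $(x_t)$ *$p$-periodic* if $x_{t+p}=x_t$ for all *sufficiently large* $t$. Both of our constructions are shown to be counter-free through the following test.

**Lemma 1.** A deterministic automaton whose states are all reachable is counter-free if, for every $p\ge 1$, its run over every $p$-periodic word is $p$-periodic.

We also need some notions about a finite semigroup $S$. Let $S^1$ be $S$ with an identity adjoined. We write $s\le_{\mathcal J}s'$ if $s=xs'y$ for some $x,y\in S^1$. The associated equivalence is $\mathcal J$, and the strict order is $<_{\mathcal J}$. An element $e$ is *idempotent* if $ee=e$, and every element has an idempotent power. The semigroup is *aperiodic* if $s^k=s^{k+1}$ for some $k$ and all $s$.

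The *height* $h(s)$ is the largest $j$ for which there are idempotents $e_1>_{\mathcal J}\dots>_{\mathcal J}e_j\ge_{\mathcal J}s$. It is $0$ if no idempotent lies above $s$.

**Proposition 2.** In a finite semigroup (see, e.g., [18]):

1. if $xy\mathrel{\mathcal J}x$, then $x=xyz$ for some $z\in S^1$;
2. if $e\mathrel{\mathcal J}f$ are idempotents, then $e=xy$ and $f=yx$ for some $x,y\in S$.

Moreover, by a theorem of Jecker [11]:

3. if $B_1,\dots,B_j$ are distinct idempotent relations on a set of $d$ elements, with $B_iB_{i+1}=B_{i+1}B_i=B_{i+1}$ for all $i<j$, then $j\le(d^2+d+2)/2$.

## 3 Determinization of NBAs with LTL-Definable Languages

In this section we fix an arbitrary NBA $\mathcal A$ with $n$ states and language $L$. We put $m=\sum_C|C|^2$, where $C$ ranges over the SCCs, so that $n\le m\le n^2$.

We first assign to the factors of the input values in a semigroup that depends only on $L$. This step discards the counters of $\mathcal A$. We then describe small transducers, called stages, that group factors into longer ones. Finally we compose polynomially many stages into a DPA.

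### 3.1 Values of Factors

A *residual* is a language $r=\{w\mid uw\in L\}$ with $u\in\Sigma^*$. There are at most $2^n$ residuals. We write $r\cdot v=\{w\mid vw\in r\}$.

Following Maler and Staiger [14], we call $v,v'\in\Sigma^+$ *equivalent at $r$* if $r\cdot v=r\cdot v'$ and
$$(vz)^\omega\in r\iff(v'z)^\omega\in r\qquad\text{for all }z\in\Sigma^*\text{ with }r\cdot vz=r .$$
Let $[r,v]$ denote the pair of $r$ and the class of $v$ at $r$. The semigroup $S$ consists of these pairs and a zero $0$. Its product is $[r,v][r',v']=[r,vv']$ if $r'=r\cdot v$, and $0$ otherwise. Let $\ell$ be the largest height in $S$. An idempotent $[r,v]$ is *accepting* if $v^\omega\in r$, and all other idempotents are *rejecting*.

A word $w\in\Sigma^\omega$ determines the sequence $s_t=[L\cdot w[0,t),\,w[t]]$. The *value* of a nonempty interval $[i,j)$ is $s_i\cdots s_{j-1}$. An idempotent $e$ is a *limit* of $w$ if there are $t_0<t_1<\cdots$ such that every interval $[t_i,t_{i+1})$ has value $e$.

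**Lemma 2.** The product of $S$ is well defined, and the following hold.

1. Two $\mathcal J$-equivalent idempotents are both accepting or both rejecting. Every word $w$ has a limit that is accepting if and only if $w\in L$.
2. $|S|\le2^{4m}+1$ and $\ell\le3m+2$.
3. If $L$ is LTL-definable, then $S$ is aperiodic, and $(s_t)$ is $p$-periodic whenever $w$ is.

The bounds hold because a run settles in one SCC. A value is therefore determined by two residuals and by the internal paths over the factor, and these paths form one relation for each SCC.

By Lemma 2, it suffices to identify the $\mathcal J$-class of a limit of the input.

### 3.2 Successor Computation inside a Stage

A *stream* is an infinite sequence over $S\cup\{\bot\}$. Its entries from $S$ are its *items*. A *stage* reads one entry and writes one entry in each step. It cuts the sequence of its input items into consecutive groups, and writes the product of each group when that group is closed.

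Call a pair $(x,y)$ *smooth* if $x$, $y$ and $xy$ are $\mathcal J$-equivalent. Fix also an arbitrary strict total order $\prec$ on $S$. There are two types of stages, *merging* and *halving*. Both have three registers $\mathit{last}$, $\mathit{open}$ and $\mathit{run}$, initially $\bot$, and a bit, initially $0$.

On $\bot$, a stage keeps its state and writes $\bot$. On its first item, it stores the item in all three registers and writes $\bot$. On a later item $y$, with $x=\mathit{last}$, it proceeds as follows.

1. It decides whether to *cut* between $x$ and $y$.
   - A merging stage cuts if and only if $(x,y)$ is not smooth.
   - A halving stage cuts if and only if its bit is $1$ and $x\prec y$. It then sets the bit to $1$ if $y\prec x$, sets it to $0$ if $x\prec y$, and keeps it if $x=y$.
2. If it cuts, it writes $\mathit{open}$ and sets $\mathit{open}:=y$. Otherwise it writes $\bot$ and sets $\mathit{open}:=\mathit{open}\cdot y$.
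3. It sets $\mathit{run}:=\mathit{run}\cdot y$ if $x=y$, and $\mathit{run}:=y$ otherwise. It sets $\mathit{last}:=y$.

After each item, the stage *reports* the content of $\mathit{run}$. Reports are used only to color transitions.

**Lemma 3.**

1. Every group closed by a halving stage has at least two items. If a halving stage reads infinitely many items and cuts finitely often, then its input items are eventually all equal.
2. If $S$ is aperiodic and a stage reads a $p$-periodic stream, then its sequence of states and its output stream are $p$-periodic.

The reason for the second statement is that the decision to cut does not consult $\mathit{open}$. The cuts are therefore periodic, and so are the products between them.

As an example, let $L$ consist of the words over $\{a,b\}$ with infinitely many factors $aa$. A construction that waits for $aa$ and then restarts has period two on $a^\omega$. A stage reading the values of the letters of $a^\omega$ instead reports the value of $aa$ in every step from the second one on.

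### 3.3 Composition of the Stages

We compose stages by feeding the entry written by one stage to the next stage within the same step. Let $d=\lceil\log_2(2|S|+2)\rceil$. A *phase* is a merging stage followed by $d$ halving stages.

**Lemma 4.** If all items read by a phase have height at least $j$, then all items that it writes have height at least $j+1$.

The idea is that each written item spans so many cuts of the merging stage that two of its prefixes have the same value. Pumping the part between them gives an idempotent below a non-smooth pair, and this idempotent extends a chain of length $j$.

The *pipeline* is the composition of $\ell+1$ phases. By Lemma 4, it never writes an item. Hence, on the stream $(s_t)$, some stage reads infinitely many items and eventually stops cutting. This stage finds the class of the limit, and the other stages eventually report only values above that class.

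**Lemma 5.** Let $e$ be a limit of $w$, and let the pipeline read $(s_t)$. Then (1) all but finitely many reports $s$ satisfy $e\le_{\mathcal J}s$, and (2) infinitely many reports $s$ satisfy $s\le_{\mathcal J}e$.

### 3.4 The Parity Automaton

We can now define the DPA $\mathcal A^{\mathsf P}$.

**Macrostates.** A macrostate consists of a residual and the states of all stages of the pipeline. The initial macrostate has the residual $L$ and the initial states of the stages.

**Transition function.** On a letter $a$, a macrostate with residual $r$ passes the item $[r,a]$ to the pipeline and replaces $r$ by $r\cdot a$.

**Coloring function.** Give an idempotent $f$ the number $2(\ell-h(f))$ if it is accepting, and $2(\ell-h(f))+1$ if it is rejecting. For $s\in S$, let $c(s)$ be the least number of an idempotent $f\ge_{\mathcal J}s$, or $2\ell+1$ if there is none. The color of a transition is the least $c(s)$ over the reports $s$ made in that step. The first stage reports in every step, so this is defined.

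**Theorem 1.** Let $\mathcal A$ be an NBA with $n$ states, and let $m=\sum_C|C|^2\le n^2$. Then

1. $\mathsf L(\mathcal A^{\mathsf P})=\mathsf L(\mathcal A)$;
2. $\mathcal A^{\mathsf P}$ has $2^{O(m^3)}$ macrostates, hence $2^{O(n^6)}$, and $O(m)$ colors;
3. if $\mathsf L(\mathcal A)$ is LTL-definable, then $\mathcal A^{\mathsf P}$ is counter-free.

## 4 Determinization of Aperiodic NBAs

If the NBA is aperiodic, we can work with its states directly. We use Safra trees [20] with Piterman's ordering of the nodes [19]. As in [12], each tree follows only internal transitions, and runs that enter an SCC are ordered by their time of entry. The new ingredient is the rule that decides when a node signals progress.

Let $Q=\{q_1,\dots,q_n\}$ and $m'=n+\sum_C|C|^2$, where $C$ now ranges over the SCCs that are neither deterministic nor inherently weak. In every SCC whose cycles all contain an accepting transition, we first make all internal transitions accepting. This changes neither $\delta$ nor the language.

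### 4.1 Successor Computation for Stamped Forests

Fix a word $w$ and let $Q_t=\delta(\{\iota\},w[0,t))$. At time $t$ we keep a forest in which siblings are ordered from older to younger. Each node $\nu$ has a nonempty *label* $X_t(\nu)\subseteq Q$, and a *stamp* $\tau_t(\nu,q)\le t$ for each $q\in X_t(\nu)$. Intuitively, the stamp is the latest time at which a path inside $\nu$ leading to $q$ took an accepting transition.

We regard the roots as the children of a virtual vertex $\top$ with label $Q_t$ and no stamps. The vertex $\top$ does not count as a node. At time $0$ there is one root, with label $\{\iota\}$ and stamp $0$. On the letter $a=w[t]$, the forest changes as follows.

1. Every old node $\nu$ gets the tentative label $Y(\nu)=\delta^\circ(X_t(\nu),a)$, and a new youngest child with tentative label $F^\circ(X_t(\nu),a)$. For each $q_j\in Q_{t+1}$, in increasing order of $j$, we add a new youngest root with tentative label $\{q_j\}$.
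2. From the top down, each state in the new label of a parent is given to its oldest child whose tentative label contains that state, if there is one. This defines $X_{t+1}$. Nodes with an empty label are deleted.
3. All stamps of a new node are $t+1$. For an old node $\nu$ and $q'\in X_{t+1}(\nu)$, we set $\tau_{t+1}(\nu,q')=t+1$ if $q'\in F^\circ(X_t(\nu),a)$. Otherwise,
$$\tau_{t+1}(\nu,q')=\max\{\tau_t(\nu,q)\mid q\in X_t(\nu),\ (q,a,q')\in\delta^\circ\}.$$
4. An old node *flashes* if its least stamp has increased. All proper descendants of flashing nodes are deleted.

The least stamp of a node never decreases. A flash deletes the descendants of the node but leaves its stamps unchanged, so it does not affect the time of the next flash. We call a node *immortal* if it is never deleted.

**Lemma 6.** (1) $w\in\mathsf L(\mathcal A)$ if and only if some immortal node flashes infinitely often. (2) Every forest has at most $n$ nodes, and the sizes of its labels sum to at most $m'$.

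For the size bound, the point is that a state carrying the least stamp of a node belongs to none of its children.

As an example, take the aperiodic NBA with an accepting transition $q_1\xrightarrow{a}q_1$ and non-accepting transitions $q_1\xrightarrow{a}q_2\xrightarrow{a}q_1$. On $a^\omega$, Safra's root $\{q_1,q_2\}$ gets the child $\{q_1\}$. One step later this child covers the root and is removed, so the run has period two. In our forest the stamps at time $t\ge2$ are $t$ and $t-1$. The root flashes in every step, and the order of its stamps stays the same.

### 4.2 The Parity Automaton

We define the DPA $\mathcal A^{\mathsf F}$ as follows.

**Macrostates.** List the nodes by their time of birth, breaking ties by the depth-first order of the forest. The *rank* of a node is its position in this list, starting from $1$. A macrostate consists of the ordered forest, its labels, its ranks and, for each node, the total preorder that the stamps induce on its label. The stamps themselves are not stored.

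**Transition function.** We apply Steps 1–4. These steps only compare stamps, and $t+1$ exceeds all old stamps. Surviving nodes keep their relative ranks and precede the new nodes. So the successor depends only on the macrostate and the letter.

**Coloring function.** An old node of rank $i$ contributes $2i-1$ if it is deleted, and $2i$ if it survives and flashes. The color of the transition is the least contribution, or $2n+1$ if there is none.

**Lemma 7.** If $\mathcal A$ is aperiodic and $w$ is $p$-periodic, then the run of $\mathcal A^{\mathsf F}$ over $w$ is $p$-periodic.

The idea is that a stamp is the *latest* time from which a certain path leads to a state, while the child containing that state is determined by the *earliest* such time. In an aperiodic NBA, each of these times eventually stays fixed or advances by exactly $p$ per period. All comparisons between them are then periodic.

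**Theorem 2.** Let $\mathcal A$ be an NBA with $n$ states. Then

1. $\mathsf L(\mathcal A^{\mathsf F})=\mathsf L(\mathcal A)$;
2. $\mathcal A^{\mathsf F}$ has $2^{O(m'\log n)}$ macrostates, hence $2^{O(n^2\log n)}$, and at most $2n+1$ colors;
3. if $\mathcal A$ is aperiodic, then $\mathcal A^{\mathsf F}$ is counter-free.

## 5 Lower Bounds

We now show that avoiding counters has a cost of its own. A language is *prefix-independent* if adding or removing a finite prefix does not affect membership.

**Lemma 8.** Let $L$ be prefix-independent and $j\ge1$. Suppose that for all distinct letters $a$ and $b$, exactly one of $(ab)^\omega$ and $(a^jb)^\omega$ is in $L$. Then every counter-free DMA for $L$ has at least $|\Sigma|$ states.

In a counter-free DMA, every letter has a self-loop at some reachable state. The hypothesis prevents two letters from sharing that state.

We apply the lemma to two families, for $n\ge2$.

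- The letters of $\mathcal W_n$ are the $n!$ strict linear orders on $\{1,\dots,n\}$. Its states are $0,1,\dots,n$, and $0$ is initial. On every letter, state $0$ has a non-accepting transition to every state. For $i,j\ge1$, there is an accepting transition $i\xrightarrow{\sigma}j$ whenever $i<_\sigma j$.
- The letters of $\mathcal D_n$ are the vectors in $\{0,1\}^n$, indexed by $\mathbb Z_n$. Its states are the pairs $(i,b)\in\mathbb Z_n\times\{0,1\}$, and $(0,0)$ is initial. On a letter $a$, it takes an accepting transition to $(i+1,a_{i+1})$ if $a_i=b$, and a non-accepting transition to $(i,a_i)$ otherwise.

**Theorem 3.**

1. $\mathcal W_n$ is an aperiodic weak NBA with $n+1$ states, and every equivalent counter-free DMA has at least $n!$ states.
2. $\mathcal D_n$ is a deterministic Büchi automaton with $2n$ states and an LTL-definable language, and every equivalent counter-free DMA has at least $2^n$ states.

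When counters are allowed, the breakpoint construction determinizes $\mathcal W_n$ with $3^{n+1}$ states [17, 3]. For elevator automata we have $m'=n$, so Theorems 2 and 3 give matching bounds.

**Corollary 1.** Over unrestricted alphabets, translating aperiodic weak or elevator automata with $n$ states into counter-free DPAs takes $2^{\Theta(n\log n)}$ states in the worst case. The same holds with DMAs as the target.

## 6 Related Work

The closest earlier result is the theorem of Thomas [23]; see also the survey [7]. To our knowledge, Theorems 1 and 2 give its first singly exponential bounds for NBAs.

More is known when the input is an LTL formula. Weinhuber, Prokop, De Giacomo and Vardi [24] translate LTL into Boolean combinations of conditions on finite prefixes, while keeping the usual doubly exponential bound for the resulting automata. The prefix languages are LTL-definable, so their minimal automata are counter-free. We therefore do not claim the doubly exponential bound for formulas, which also follows from Theorem 1, as new. Their translation works on the syntax of a formula, whereas ours needs only an NBA.

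The semigroup of Section 3 is built from the congruences of Maler and Staiger [14], which are related to Arnold's [1]. Bohn and Löding [2] use these congruences to construct a canonical DPA for learning, and Colcombet [5] constructs deterministic automata from semigroups through Green's relations. We know of no guarantee about counters for either construction.

Grouping smooth sequences is familiar from proofs of Simon's factorization forest theorem [22]. Cutting at local minima is the symmetry-breaking technique of deterministic coin tossing and locally consistent parsing [6, 16]. Jecker [11] showed that chains of idempotent relations are short, and used this to find idempotent factors. Gimbert, Mascle and Totzke [8] build on his work to obtain shallow factorizations of finite words. Our pipeline combines these ideas so that the factorization is computed online and without counters.

Section 4 builds on [20, 19, 21]. From Li, Turrini, Feng, Vardi and Zhang [12] it takes the restriction to internal transitions, the ordering of entering runs, and the cheaper treatment of deterministic and inherently weak SCCs. Their construction uses breakpoints and Safra's merging rule, both of which restart. Ordering objects by recency goes back to latest appearance records [9].

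## 7 Conclusion and Future Work

We showed that every NBA with an LTL-definable language has an equivalent counter-free DPA of singly exponential size. For aperiodic NBAs, it suffices to replace the merging rule of Safra's construction by time stamps. The resulting bound is tight for aperiodic weak and elevator automata, and for weak automata it exceeds the cost of ordinary determinization.

The exact exponent for general inputs remains open. Our lower bound is $2^{\Omega(n\log n)}$, against $2^{O(n^2\log n)}$ for aperiodic NBAs and $2^{O(n^6)}$ in general. In the aperiodic case, the extra factor $n$ arises because nested nodes keep separate preorders, and we do not know whether they can share one. Our lower bounds also use growing alphabets, and we leave fixed alphabets for future work.

## A Formal Proofs

### A.1 Proof of Lemma 1

Suppose that $q\cdot v^j=q$ with $v$ nonempty, and let $u$ lead to $q$. The run over $uv^\omega$ is $|v|$-periodic, so the sequence $(q\cdot v^i)_i$ is eventually constant. It also repeats with period $j$ from its start. Hence it is constant, and $q\cdot v=q$. ∎

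### A.2 Proof of Lemma 2

**The product.** Let $v$ and $v'$ be equivalent at $r$. Applying the definition to the words $yz$ shows that $vy$ and $v'y$ are equivalent at $r$.

Now let $r_0\cdot y=r$ and $r_0\cdot yvz=r_0$. Then $r\cdot vzy=r$, and $(yvz)^\omega\in r_0$ if and only if $(vzy)^\omega\in r$. The same holds with $v'$ in place of $v$, so $yv$ and $yv'$ are equivalent at $r_0$. Thus the product is well defined. It is associative because concatenation is.

**An auxiliary semigroup.** For $v\in\Sigma^+$, define a relation $B(v)$ on $Q\times\{0,1\}$. It relates $(q,i)$ to $(q',i')$ if there is a $\delta^\circ$-path from $q$ to $q'$ over $v$ such that $i'=1$ exactly when $i=1$ or the path has an accepting transition. Then $B(vv')=B(v)B(v')$.

Let $T$ consist of a zero and the triples $(r,B(v),r\cdot v)$. Its product is $(r,B,r')(r',B',r'')=(r,BB',r'')$, and is zero if the middle residuals differ.

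*Claim.* Let $v_0,v_1,\ldots\in\Sigma^+$ satisfy $r\cdot v_i=r$ and $B(v_i)=B$ for all $i$. Then $v_0v_1\cdots\in r$ if and only if there are $q\in Q$ and $j\ge1$ such that $\mathsf L(q)\subseteq r$ and $B^j$ relates $(q,0)$ to $(q,1)$.

Given such $q$ and $j$, any $j$ consecutive factors label a cycle at $q$ with an accepting transition. Hence $v_0v_1\cdots\in\mathsf L(q)\subseteq r$. Conversely, let $r=L\cdot u$ and take an accepting run over $uv_0v_1\cdots$. Some state $q$ occurs at infinitely many factor boundaries. It is reached by a prefix with residual $r$, so $\mathsf L(q)\subseteq r$. Two of its occurrences enclose an accepting transition. The path between them is a cycle, so it is internal. This proves the claim.

If $(r,B(v),r\cdot v)=(r,B(v'),r\cdot v')$, then the claim, applied to $(vz)^\omega$ and $(v'z)^\omega$, shows that $[r,v]=[r,v']$. So there is a surjective morphism $\varphi\colon T\to S$ that sends $(r,B(v),r\cdot v)$ to $[r,v]$ and zero to zero.

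**Statement (1): correctness.** Zero is $\mathcal J$-equivalent only to itself. By Proposition 2(2), two nonzero $\mathcal J$-equivalent idempotents have the forms $[r,vv']$ and $[r\cdot v,v'v]$. Since $(vv')^\omega=v(v'v)^\omega$, one is accepting if and only if the other is.

Given $w$, color each pair $i<j$ with the triple of $w[i,j)$ at the residual $L\cdot w[0,i)$. Ramsey's theorem gives $t_0<t_1<\cdots$ whose pairs all have the same color. This color is an idempotent $(r,B,r)$, so its image $e$ is a limit of $w$. Let $v_i=w[t_i,t_{i+1})$. By the claim, $v_0v_1\cdots\in r$ if and only if $v_0^\omega\in r$. That is, $w\in L$ if and only if $e$ is accepting.

**Statement (2): complexity.** The relation $B(v)$ is determined by two bits for each ordered pair of states in a common SCC. Hence $|S|\le|T|\le4^n4^m+1\le2^{4m}+1$.

Let $e_1>_{\mathcal J}\dots>_{\mathcal J}e_j$ be idempotents of $S$. We construct idempotents $g_i\in T$ with $\varphi(g_i)\mathrel{\mathcal J}e_i$ and $g_ig_{i+1}=g_{i+1}g_i=g_{i+1}$.

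Let $g_1$ be the idempotent power of a preimage of $e_1$. Given $g_i$, put $e=\varphi(g_i)$ and $f=e_{i+1}$. Write $f=xey$ with $x,y\in S^1$, and let $f'=eyfxe$. Then $f'f'=eyf(xey)fxe=f'$ and $xf'y=f$, so $f'$ is an idempotent that is $\mathcal J$-equivalent to $f$. Choose $g$ with $\varphi(g)=f'$, and let $g_{i+1}$ be the idempotent power of $g_igg_i$. Its image is $f'$, and it absorbs $g_i$ on both sides.

The $g_i$ are distinct, because their images lie in distinct $\mathcal J$-classes. Only the last one can be zero, and the others share one residual. So each step between nonzero $g_i$ changes the relation on $C\times\{0,1\}$ for some SCC $C$. By Proposition 2(3), this happens at most $2|C|^2+|C|\le3|C|^2$ times for each $C$. Hence $j\le3m+2$.

**Statement (3): aperiodicity.** Take $k$ from Proposition 1. The ω-regular languages $r\cdot v^k$ and $r\cdot v^{k+1}$ contain the same ultimately periodic words, so they are equal. Thus the residuals along a $p$-periodic word are $p$-periodic, and so is $(s_t)$.

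If $r\cdot v\ne r$, then $[r,v]^2=0$. If $r\cdot v=r$, then the second equivalence of Proposition 1 gives $[r,v^k]=[r,v^{k+1}]$. In both cases $[r,v]^k=[r,v]^{k+1}$. ∎

### A.3 Proof of Lemma 3

**Statement (1): groups.** After the first item of a group has been read, the bit is $0$. Before the group can be closed, the bit must be set by a descent $y\prec x$. The stage does not cut at a descent, so both $x$ and $y$ belong to the group.

A sequence over a finite total order that is not eventually constant has infinitely many descents and infinitely many ascents. The stage cuts at the first ascent after each descent, so it cuts infinitely often on such a sequence.

**Statement (2): periodicity.** If the input has finitely many items, then eventually the state is constant and the output is $\bot$. Otherwise every sufficiently late period contains an item, so $\mathit{last}$ and the compared pairs $(x,y)$ are $p$-periodic. The bit is set and cleared at $p$-periodic times, so it is $p$-periodic. Therefore the cuts are $p$-periodic.

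On an item $y$, each of $\mathit{open}$ and $\mathit{run}$ is either overwritten by $y$ or multiplied by $y$, and the choice is $p$-periodic. A register that is overwritten infinitely often is therefore $p$-periodic. For a register that is overwritten finitely often, fix a large $t$. Its content at time $t+ip$ has the form $xz^i$, which is eventually constant in $i$ because $S$ is aperiodic. So the states are $p$-periodic, and hence so is the output. ∎

### A.4 Proof of Lemma 4

Let $s$ be an item written by the phase. By Lemma 3(1), $s=y_1\cdots y_N$, where $y_1,\dots,y_N$ are consecutive items written by the merging stage and $N\ge2^d\ge2|S|+2$. Two of the products $y_1\cdots y_{2i}$ with $1\le i\le|S|+1$ are equal, say those for $i<i'$.

Put $u=y_1\cdots y_{2i}$ and $z=y_{2i+1}\cdots y_{2i'}$, and let $e$ be the idempotent power of $z$. From $u=uz$ we get $u=ue$. Hence $s\le_{\mathcal J}e$ and $h(s)\ge h(e)$. If $j=0$, we are done, since $h(e)\ge1$.

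Let $j\ge1$, and suppose that $h(e)\le j$. Let $x$ be the last item in the group of $y_{2i+1}$, and $x'$ the first item in the group of $y_{2i+2}$. The merging stage cut between them, so $(x,x')$ is not smooth. Also $e\le_{\mathcal J}xx'\le_{\mathcal J}x$.

Since $h(x)\ge j$, there are idempotents $f_1>_{\mathcal J}\dots>_{\mathcal J}f_j\ge_{\mathcal J}x\ge_{\mathcal J}e$. As $e$ cannot extend this chain, $f_j\mathrel{\mathcal J}e$. Thus $x$ and $xx'$ are $\mathcal J$-equivalent to $e$. The same argument applies to $x'$. So $(x,x')$ is smooth, a contradiction. ∎

### A.5 Proof of Lemma 5

By induction along the pipeline, the items read by each stage are the values of consecutive nonempty intervals of $w$. Each report is the value of a union of consecutive such intervals.

Let $t_0<t_1<\cdots$ witness that $e$ is a limit. We use two observations.

- (a) An interval starting at or after $t_0$ lies in some $[t_0,t_i)$, which has value $e$. So its value is $\ge_{\mathcal J}e$.
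- (b) An interval containing some $[t_i,t_{i+1})$ has a value $\le_{\mathcal J}e$.

**Statement (1): soundness.** It suffices to consider one stage that reads infinitely many items. If these are not eventually equal, then $\mathit{run}$ is overwritten infinitely often. So all late reports are values of intervals starting after $t_0$, and (a) applies. If the items are eventually equal to $x$, then every late report is a power $x^i$. This is also the value of $i$ consecutive late items, and (a) applies again.

**Statement (2): completeness.** By Lemma 4, an item written by the last phase would have height at least $\ell+1$, so there is none. The first stage reads infinitely many items. Hence some stage reads infinitely many items $x_0,x_1,\dots$ and cuts finitely often.

If it is a halving stage, then the items are eventually equal, by Lemma 3(1). Its late reports are values of intervals with a fixed left end and a growing right end, so (b) applies.

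If it is a merging stage, then $(x_i,x_{i+1})$ is smooth for all large $i$. Proposition 2(1) gives $z_i\in S^1$ with $x_i=x_ix_{i+1}z_i$. Substituting repeatedly, we obtain
$$x_i=x_ix_{i+1}\cdots x_j\,z_{j-1}\cdots z_i\qquad\text{for all }j>i.$$
For large $j$, observation (b) gives $x_i\le_{\mathcal J}x_i\cdots x_j\le_{\mathcal J}e$. The report on $x_i$ is a power of $x_i$, so it is also $\le_{\mathcal J}e$. ∎

### A.6 Proof of Theorem 1

**Statement (1): correctness.** If $s\le_{\mathcal J}s'$, then $c(s)\le c(s')$. Let $e$ be the limit of $w$ given by Lemma 2(1). By Lemma 5, the least color seen infinitely often on $w$ is $c(e)$.

An idempotent $f\mathrel{\mathcal J}e$ has the same height as $e$ and, by Lemma 2(1), the same number. An idempotent $f>_{\mathcal J}e$ has $h(f)\le h(e)-1$, so it has a larger number. Hence $c(e)$ is the number of $e$, which is even if and only if $w\in L$.

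**Statement (2): complexity.** There are $(\ell+1)(d+1)$ stages, each with at most $2(|S|+1)^3$ states. By Lemma 2(2), the numbers $\ell$, $d$ and $\log|S|$ are all $O(m)$. So the number of macrostates is at most
$$2^n\bigl(2(|S|+1)^3\bigr)^{(\ell+1)(d+1)}=2^{O(m^3)},$$
and the colors lie in $\{0,\dots,2\ell+1\}$.

**Statement (3): counter-freeness.** Let $w$ be $p$-periodic. By Lemma 2(3), the residuals and the stream $(s_t)$ are $p$-periodic. Applying Lemma 3(2) to one stage after another shows that the run is $p$-periodic. Lemma 1 completes the proof. ∎

### A.7 Proof of Lemma 6

By Steps 1 and 2, siblings have disjoint labels, the label of a child is contained in that of its parent, and the root labels partition $Q_t$. Let $\mu_t(\nu)$ be the least stamp of $\nu$ at time $t$. We prove the second statement first.

**Statement (2): complexity.** We show by induction on $t$ that every state $q$ in a child of a node $\nu$ satisfies $\tau_t(\nu,q)>\mu_t(\nu)$. New nodes and flashing nodes have no children. So let $\nu$ be an old node that does not flash, which means $\mu_{t+1}(\nu)=\mu_t(\nu)\le t$. A state in its new child has stamp $t+1$ in $\nu$. A state $q'$ in an old child has a predecessor $q$ in that child, so $\tau_{t+1}(\nu,q')\ge\tau_t(\nu,q)>\mu_t(\nu)$.

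Thus every node contains a state that lies in none of its children, and these states are distinct for distinct nodes. A root starts with a single state and follows internal transitions, so each tree lies in one SCC. An SCC $C$ therefore carries at most $|C|$ nodes, with total label size at most $|C|^2$.

If $C$ is deterministic, its root labels remain singletons, so its roots have no children. If $C$ is inherently weak, then all or none of its internal transitions are accepting. In the first case every surviving old root flashes in every step, and in the second case new children are empty. So for these SCCs there are only roots, with total label size at most $|C|$. Summing over the SCCs gives the bound $m'$.

**Statement (1): correctness.** Let $\nu$ be immortal and flash infinitely often. Then $\mu_t(\nu)\to\infty$. Starting from its birth time $t_0$, choose $t_0<t_1<\cdots$ with $\mu_{t_{i+1}}(\nu)>t_i$.

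By induction along Step 3, a stamp $\tau_t(\nu,q)=s>t_0$ is witnessed by a path through the labels of $\nu$, from time $t_0$ to $q$ at time $t$, whose transition into time $s$ is accepting. So every state of $X_{t_{i+1}}(\nu)$ is reached from a state of $X_{t_i}(\nu)$ by a path with an accepting transition. Since $X_{t_0}(\nu)\subseteq Q_{t_0}$, König's lemma gives an accepting run over $w$.

Conversely, let $\rho$ be an accepting run. We consider only times after which it takes internal transitions alone. Say that $\rho$ *settles* in $\nu$ if its state lies in $X_t(\nu)$ for all large $t$. It settles in $\top$, which never flashes.

Suppose that $\rho$ settles in $\nu$ and that $\nu$ flashes finitely often. No proper ancestor of $\nu$ flashes after the birth of $\nu$, since $\nu$ is immortal. At some late time, $\rho$ is in a child of $\nu$. For $\nu=\top$ this is always so, and otherwise it holds after any late accepting transition of $\rho$. From then on, by Step 2, $\rho$ stays in its current child or moves to an older sibling. Only finitely many such moves are possible, so $\rho$ settles in a child of $\nu$.

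The depth of the forest is at most $n$. Hence this descent reaches an immortal node that flashes infinitely often. ∎

### A.8 Proof of Lemma 7

Let $k$ witness that $\mathcal A$ is aperiodic. The set $\delta^\circ(\{q\},u)$ is the intersection of $\delta(\{q\},u)$ with the SCC of $q$. So $\delta^\circ(X,v^k)=\delta^\circ(X,v^{k+1})$ for all $X$ and $v$.

Call a partial function $f$ on $\mathbb N$ *tame* if, on each residue class modulo $p$, it is eventually undefined, eventually constant, or eventually of the form $t-\text{constant}$. For tame $f$ and $g$, the outcome of comparing $f(t)$ with $g(t)$ or with $g(t+1)$ is $p$-periodic. Restricting a tame function to a $p$-periodic set of times keeps it tame. The minimum of finitely many tame functions, taken over those that are defined, is tame.

**Claim 1.** Let $(G_s)$ be a $p$-periodic sequence of subsets of $Q$, and let
$$I(q,t)=\{s\le t\mid q\in\delta^\circ(G_s,w[s,t))\}.$$
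Then $\min I(q,t)$ and $\max I(q,t)$ are tame functions of $t$.

*Proof.* Let $w$ and $G$ have period $p$ from time $N$ on, and let $t\ge N+(k+1)p$. For $s<N+p$, the word $w[s,t)$ ends in $v^k$, where $v=w[t,t+p)$. So $s\in I(q,t+p)$ if and only if $s\in I(q,t)$. For $s\ge N$, shifting by one period shows that $s+p\in I(q,t+p)$ if and only if $s\in I(q,t)$. Therefore
$$I(q,t+p)=\{s\in I(q,t)\mid s<N+p\}\ \cup\ \{s+p\mid s\in I(q,t),\ s\ge N\}.$$
An empty set thus stays empty. A maximum below $N$ stays fixed, and any other maximum grows by $p$ in each period. A minimum below $N+p$ stays fixed, and any other minimum grows by $p$ in each period. ∎

**Claim 2.** Let $\nu$ be $\top$ or a node that exists at times $s\le t$. A $\delta^\circ$-path over $w[s,t)$ that starts in $X_s(\nu)$ and ends in $X_t(\nu)$ stays in the labels of $\nu$.

*Proof.* Let $Z_i(\nu)$ be the union of the labels, at time $i$, of the older siblings of $\nu$ and of the older siblings of its ancestors. It is disjoint from $X_i(\nu)$. We show that for $s\le i<t$,
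$$\delta^\circ(Z_i(\nu),w[i])\subseteq Z_{i+1}(\nu),\qquad\delta^\circ(X_i(\nu),w[i])\subseteq X_{i+1}(\nu)\cup Z_{i+1}(\nu).$$
This holds for $\top$, where $Z$ is empty. Assume that it holds for the parent $\eta$ of $\nu$, and let $\nu'$ be $\nu$ or an older sibling of $\nu$. An internal successor of a state of $\nu'$ lies in $Z_{i+1}(\eta)$ or in $X_{i+1}(\eta)$. In the latter case, Step 2 gives it to $\nu'$ or to an older sibling of $\nu'$. That node survives Step 4 because $\nu$ does. This proves both inclusions for $\nu$.

So a path that leaves the labels of $\nu$ enters $Z(\nu)$ and never returns. ∎

By the *subtree* of $\nu$ we mean the ordered tree rooted at $\nu$, with its labels and preorders but without ranks.

**Claim 3.** Let $\nu$ be $\top$ or an immortal node, and let its labels be $p$-periodic. Then its subtree is $p$-periodic.

*Proof.* We use downward induction on the depth, which is at most $n$.

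*The stamps of $\nu$.* Let $\nu\neq\top$ be born at time $b$. Put $G_s=\emptyset$ for $s<b$, $G_b=X_b(\nu)$, and
$$G_s=F^\circ(X_{s-1}(\nu),w[s-1])\cap X_s(\nu)\qquad\text{for }s>b.$$
By Claim 2, the following recurrence holds for $t\ge b$ and $q'\in X_{t+1}(\nu)$:

> (†) $I(q',t+1)$ is the union of the sets $I(q,t)$ over all $q\in X_t(\nu)$ with $(q,w[t],q')\in\delta^\circ$, together with $t+1$ if $q'\in G_{t+1}$.

Comparing (†) with Step 3 gives $\tau_t(\nu,q)=\max I(q,t)$. By Claim 1, the stamps of $\nu$ are tame. So its preorder and its flashes are $p$-periodic.

*Infinitely many flashes.* The proper descendants of $\nu$ at time $t+1$ are determined by those at time $t$, the letter, the labels of $\nu$, and whether $\nu$ flashes. If $\nu$ flashes infinitely often, then it has no proper descendants at two late times that are $p$ apart. From then on its subtree repeats with period $p$, and we are done.

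*Finitely many flashes.* Let $b'$ be the time reached by the step in which $\nu$ last flashes, or $b$ if it never flashes. At time $b'$ it has no children. Redefine $G_s=\emptyset$ for $s\le b'$; the recurrence (†) still holds. By induction on $t\ge b'$, using (†) and Step 2, a state $q\in X_t(\nu)$ lies in a child if and only if $I(q,t)\ne\emptyset$, and that child was born at time $\min I(q,t)$.

For $\nu=\top$, define $I^j$ from the sets $G^j_s=Q_s\cap\{q_j\}$. The same induction shows that $q\in Q_t$ lies in the root created at time $s$ for $q_j$, where $(s,j)$ is the lexicographically least pair with $s\in I^j(q,t)$. Call $j$ the *index* of this root, and give all other nodes the index $1$.

In both cases, Claim 1 shows that the child containing $q$ at time $t$ has a tame birth time and a $p$-periodic index. So at late times there are two kinds of children.

- Finitely many children arise from a constant birth time. They are immortal and have $p$-periodic labels, so their subtrees are $p$-periodic by induction.
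- The other children have bounded age. For large $s$ and all $t\ge s$, the child with birth time $s+p$ and index $j$ has at time $t+p$ the label that the child with birth time $s$ and index $j$ has at time $t$. The subtree of a node is determined by the letters and by its own labels since its birth. So these subtrees also repeat after $p$ steps.

Siblings are ordered by birth time and index, so their order is $p$-periodic too. ∎

The sequence $(Q_t)$ is $p$-periodic because $\mathcal A$ is aperiodic. Claim 3 for $\top$ now shows that the forests without ranks are $p$-periodic.

It remains to treat the ranks. Number the nodes of each forest in depth-first order. If the node at position $i$ at time $t+p$ already exists at time $t$, let $\pi(i)$ be its position at time $t$. Steps 1–4 do not consult the ranks, so the partial map $\pi$ is the same for all large $t$ in a residue class. It is strictly increasing, since surviving nodes keep their depth-first order.

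If $\pi(i)=i$, then the node at position $i$ has a constant birth time on this class. Otherwise the iterates of $\pi$ from $i$ are strictly monotone for as long as they are defined, so they leave its domain within $n$ steps. The node was then born within the last $n$ periods, and its age depends only on $i$ and the residue class. Thus the birth time at each position is tame, and the ranks are $p$-periodic. ∎

### A.9 Proof of Theorem 2

**Statement (1): correctness.** The rank of a node never increases, and it decreases when a node of smaller rank is deleted. So an immortal node eventually has a fixed rank $i$, and from then on no node of rank at most $i$ is deleted. If it flashes infinitely often, then the least color seen infinitely often is even and at most $2i$.

Conversely, let that color be $2i$. From some time on, no node of rank at most $i$ is deleted. The node of rank $i$ is then immortal and flashes infinitely often. Lemma 6(1) now gives the statement.

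**Statement (2): complexity.** There are at most $4^n$ ordered forests with at most $n$ nodes. The labels are determined by naming, for each state, the deepest node containing it, if any. This gives at most $(n+1)^n$ choices. There are at most $n!$ choices of ranks and, by Lemma 6(2), at most $n^{m'}$ choices of preorders. The product is $2^{O(m'\log n)}$.

**Statement (3): counter-freeness.** This follows from Lemmas 7 and 1. ∎

### A.10 Proof of Lemma 8

For each letter $a$, the run over $a^\omega$ repeats some state $q_a$. By counter-freeness, $q_a\cdot a=q_a$. Suppose that $q_a=q_b$ for $a\ne b$, and let $u$ lead to this state. On both $u(ab)^\omega$ and $u(a^jb)^\omega$, the transitions taken infinitely often are exactly the two self-loops. So the automaton accepts both words or neither. As $L$ is prefix-independent, this contradicts the hypothesis. ∎

### A.11 Proof of Theorem 3

**Statement (1): weak automata.** The SCCs of $\mathcal W_n$ are $\{0\}$, whose internal transitions are non-accepting, and $\{1,\dots,n\}$, whose internal transitions are accepting. So $\mathcal W_n$ is weak.

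To see that it is aperiodic, let $v=\sigma v'$ be nonempty. The set $\delta(\{0\},v^j)$ contains all states for every $j\ge1$. For $X\subseteq\{1,\dots,n\}$, the set $\delta(X,\sigma)$ is upward closed in the order $\sigma$. Hence the sets $\delta(X,v)$, as $X$ varies, form a chain under inclusion. In particular, $\delta(\{i\},v)$ and $\delta(\{i\},v^2)$ are comparable for $i\ge1$. The map $X\mapsto\delta(X,v)$ preserves inclusion, so the sequence $(\delta(\{i\},v^j))_{j\ge1}$ is monotone. It is constant once two consecutive terms agree, and thus from $j=n+1$ on.

A word is accepted if and only if one of its suffixes labels an infinite path in $\{1,\dots,n\}$. So the language is prefix-independent. For distinct orders $\sigma$ and $\sigma'$, there are $i$ and $j$ with $i<_\sigma j$ and $j<_{\sigma'}i$, so $(\sigma\sigma')^\omega$ is accepted. No path in $\{1,\dots,n\}$ reads $\sigma^n$, so $(\sigma^n\sigma')^\omega$ is rejected. Lemma 8 gives the bound $n!$.

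**Statement (2): deterministic automata.** After the first letter, a state $(i,b)$ of $\mathcal D_n$ stores in $b$ the $i$-th bit of the previous letter. The automaton waits until this bit repeats, and then moves on to $i+1$. Its language is therefore defined by the formula $\bigwedge_i\mathsf{GF}(x_i\leftrightarrow\mathsf Xx_i)$, where $x_i$ says that the $i$-th bit is $1$. This language is prefix-independent.

For $a\ne b$, some bit alternates forever in $(ab)^\omega$, so this word is rejected. The word $(aab)^\omega$ is accepted. Lemma 8 gives the bound $2^n$. ∎
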